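\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Strong Diameter Network Decomposition\\ in Time Proportional to the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong $(D,\chi)$ network decomposition partitions a graph into clusters that induce subgraphs of diameter at most $D$, and gives each cluster one of $\chi$ colors so that adjacent clusters have different colors. For $k\le\ln n$, Elkin and Neiman computed a strong $(2k-2,O(kn^{1/k}))$ decomposition in $O(k^2n^{1/k})$ rounds. This time is the product of the two parameters, and is polynomial in $n$ when $k$ is constant.

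We remove the number of colors from the running time, along the entire tradeoff. With short messages, the same decomposition can be computed in $O(k\log(2\ln n/k))$ rounds, and $O(k)$ rounds suffice for $O(kn^{(1+\epsilon)/k})$ colors, for any fixed $\epsilon>0$. With long messages, we obtain $O(n^{1/k}\log n)$ colors in $k$ rounds, and $O(kn^{1/k})$ colors in $O(k\log^*k)$ rounds. The strong diameter is at most $2k-2$ in all cases. We also compute a strong $(O(n^{1/\lambda}\log n),\lambda)$ decomposition in time linear in its diameter bound. Finally, we show that $\chi$ colors require $\Omega(\log n/\log\chi)-O(1)$ rounds, even if clusters of weak diameter $n^{1/3}$ are allowed. This determines the randomized round complexity of network decomposition for every $\chi\ge\log^{1+\delta}n$, where $\delta>0$ is any constant.
\end{abstract}

\section{Introduction}
\subsection{Definitions and Motivation}

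We work in the synchronous message passing model. The network is an unweighted undirected graph $G=(V,E)$ on $n$ vertices. Every vertex knows $n$, and has a unique identifier in $\{1,\ldots,n\}$ and private random bits. In a round, it may send one message to each neighbor. Messages are unrestricted in the LOCAL model, and have $O(\log n)$ bits in the CONGEST model.

A set $C\subseteq V$ has {\em strong diameter} at most $D$ if any two of its vertices are within distance $D$ in the induced graph $G(C)$. For {\em weak diameter}, the distance is taken in $G$. A coloring of disjoint clusters is {\em proper} if no edge joins two different clusters of the same color. A strong (weak) {\em $(D,\chi)$ network decomposition} is a partition of $V$ into clusters of strong (weak) diameter at most $D$, with a proper coloring by $\chi$ colors. Each vertex must output its cluster and its color.

Network decompositions were introduced in \cite{AGLP89}, and are a standard tool for coordinating local computations. Strong diameter lets every cluster communicate over its own edges, with no interference from other clusters. It is natural to hope that clusters of diameter $D$ can be found in $O(D)$ rounds. The classical randomized constructions, however, build one color class after another, and spend about $D\cdot\chi$ rounds.

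\subsection{Previous and Our Results}

Linial and Saks \cite{LS93} computed weak $(2k-2,O(n^{1/k}\log n))$ decompositions in $O(kn^{1/k}\log n)$ rounds. Elkin and Neiman \cite{EN16} obtained the same bounds for strong diameter. They also reduced the number of colors to $O(kn^{1/k})$, in $O(k^2n^{1/k})$ rounds. Barenboim, Elkin and Gavoille \cite{BEG15} avoided the factor $n^{1/k}$ in the time, at an exponential cost in the diameter: they compute a strong $(2^{O(k)},n^{1/k})$ decomposition in $2^{O(k)}$ rounds.

We keep the diameter $2k-2$ of \cite{EN16}, and make the time linear or nearly linear in it. The table lists bounds for strong decompositions, for $k,\lambda\le\ln n$, fixed $\epsilon>0$, and constant success probability.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
 & Diameter & Colors & Rounds & Model\\ \hline
\cite{BEG15} & $2^{O(k)}$ & $n^{1/k}$ & $2^{O(k)}$ & CONGEST\\
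\cite{EN16} & $2k-2$ & $O(kn^{1/k})$ & $O(k^2n^{1/k})$ & CONGEST\\
Theorem~\ref{thm:colors} & $2k-2$ & $O(kn^{1/k})$ & $O(k\log(2\ln n/k))$ & CONGEST\\
Theorem~\ref{thm:colors} & $2k-2$ & $O(kn^{(1+\epsilon)/k})$ & $O(k)$ & CONGEST\\
Theorem~\ref{thm:local} & $2k-2$ & $O(n^{1/k}\log n)$ & $k$ & LOCAL\\
Theorem~\ref{thm:local} & $2k-2$ & $O(kn^{1/k})$ & $O(k\log^*k)$ & LOCAL\\ \hline
\cite{EN16} & $O(n^{1/\lambda}\log n)$ & $\lambda$ & $O(\lambda n^{1/\lambda}\log n)$ & CONGEST\\
Theorem~\ref{thm:high} & $O(n^{1/\lambda}\log n)$ & $\lambda$ & $O(n^{1/\lambda}\log n)$ & CONGEST\\ \hline
\end{tabular}
\end{center}

Thus, for constant $k$, the time to compute the decomposition of \cite{EN16} drops from $O(n^{1/k})$ to $O(\log\log n)$ in CONGEST, and to a constant in LOCAL. (We take $\log^*k$ to be at least 1.)

Theorem~\ref{thm:lower} shows that $\chi$ colors require $\Omega(\log n/\log\chi)-O(1)$ rounds, even with long messages and weak diameter $n^{1/3}$. Hence the time $O(k)$ is optimal for all $k\le\ln n/\ln\ln n$.

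Two gaps remain. We do not obtain $O(kn^{1/k})$ colors and $O(k)$ rounds simultaneously for every $k$: we lose a factor $O(\log(2\ln n/k))$ in CONGEST, and $O(\log^*k)$ in LOCAL. Also, for $\chi=\Theta(\log n)$ our upper and lower bounds differ by a factor $\log\log n$, and for much smaller $\chi$ we claim no optimality.

Like \cite{EN16}, we start from the randomly shifted searches of \cite{BGKMPT11,MPX13}, in which clusters are born at an exponentially increasing rate. One could run the searches of all colors independently and in parallel, and let each vertex pick a cluster that contains it. This may disconnect the clusters, so it bounds only the weak diameter. We grow all colors concurrently, and let a cluster expand only through unclustered vertices. The diameter is then easy to bound, but the colors obstruct each other and are no longer independent. To recover independence, we expose the random choices in the order in which they become able to influence a fixed vertex. The exposed region has a complicated shape, but its weight grows by a bounded factor per round. When the random choices are indexed by this weight, they form independent Poisson processes on a line, and a simple event about these processes guarantees that the vertex is clustered.

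\subsection{Related Work}

Davies-Peck \cite{DP26} notes that the clustering of \cite{MPX13} can be adapted to give an $(O(\log n),O(\log n))$ decomposition in $O(\log n)$ LOCAL rounds. Shifted searches of radius $O(k)$, in which a vertex expects to see about $n^{1/k}$ clusters, were used for spanners in \cite{MPVX15}. The same phenomenon underlies our choice of palette size. Deterministic decompositions in polylogarithmic time were first given in \cite{RG20}; see \cite{CG21,GGHIR23} for strong diameter in CONGEST, and \cite{GG24} for $\tilde O(\log^2n)$ rounds in LOCAL. Linial's lower bound for coloring trees \cite{Lin92} bounds the sum of the running time and the diameter, whereas Theorem~\ref{thm:lower} bounds the running time alone.

\section{Distributed Algorithm with Short Messages}\label{sec:main}

We begin with a version that is generous with colors, and reduce their number in Section~\ref{sec:colors}. Throughout, $k$ and $\lambda$ are integers.

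\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices, and let $1\le k\le\ln n$ and $c>2$. With probability at least $1-2/c$, a strong $(2k-2,400k(cn)^{3/k})$ network decomposition of $G$ can be computed in $7k$ rounds, using messages of $O(\log(cn))$ bits.
\end{theorem}

All three theorems of this section use the following procedure. We first allow it to send real numbers, and discuss the message size afterwards.

\begin{lemma}\label{lem:main}
Let $H$ be a graph with at most $N$ vertices, where $N\ge1$. Let $k,J\ge1$ be integers, let $0<\rho\le1/2$, and let $g>1$ satisfy $g^k\ge N/\rho$. In at most $k+J(2+4\log_g(1/\rho))$ rounds one can construct disjoint clusters of strong diameter at most $2k-2$, properly colored by $J\lceil(g-1)/\rho\rceil$ colors, so that each vertex remains unclustered with probability at most $(20\rho)^J$.
\end{lemma}

\paragraph{Construction.}
Define
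\[
q=\left\lceil\frac{g-1}{\rho}\right\rceil,\quad h=\frac{g^2}{\rho^4},\quad \alpha_j=\frac{h^{1-j}}{N},\quad w_t=g^t-g^{t-1},\quad T=1+\left\lceil\log_g\frac{2}{\rho\alpha_J}\right\rceil .
\]
The procedure runs for $T\le k+J\log_gh$ rounds, as required. A {\em site} is a pair $(v,t)$ of a vertex and a round $1\le t\le T$. For each {\em level} $j\in\{1,\ldots,J\}$, the site $(v,t)$ generates a Poisson number of {\em tokens} of level $j$, with mean $\alpha_jw_t$. A token records its level and its site, and has a uniform {\em shade} in $\{1,\ldots,q\}$ and a uniform {\em rank} in $(0,1)$. All these choices are independent, and we ignore ties, which have probability zero. The {\em color} of a token is the pair of its level and shade. Each cluster will belong to one token and have its color.

A vertex is {\em active} in round $t$ if it did not join a cluster in an earlier round. It holds at most one token. Initially it holds none, which counts as level 0. At the start of round $t$, every vertex that was active in round $t-1$ sends its token to its neighbors, and tells them whether it has joined. An active vertex $x$ {\em hears} in round $t$ the tokens sent to it and the tokens generated at $(x,t)$. It then acts as follows.

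\begin{enumerate}
\item If $x$ hears a token of higher level than the one it holds, it {\em adopts} a new token in place of the old one. Among the tokens of highest level that it hears, it takes the one of smallest rank.
\item Otherwise, if $x$ adopted its token $a$ in round $t-1$, it {\em joins} the cluster of $a$, provided that:
\begin{enumerate}
\item[(a)] $a$ was generated in round $t-k$ or later;
\item[(b)] $x$ generated $a$, or a neighbor of $x$ joined the cluster of $a$ in round $t-1$;
\item[(c)] in round $t-1$, $x$ heard no other token with the color of $a$, and in round $t$ it heard no token with this color and a smaller rank than $a$.
\end{enumerate}
\end{enumerate}

The diameter and the coloring are correct regardless of the random choices.

\begin{claim}
Every cluster has strong diameter at most $2k-2$, and the coloring is proper.
\end{claim}
\begin{proof}
Let $a$ be generated at $(v,s)$. If its cluster is nonempty, then $v$ adopted $a$ in round $s$ and joined in round $s+1$. By (b), a vertex that joins in round $t$ has a path of length $t-s-1$ to $v$ inside the cluster. By (a), this length is at most $k-1$.

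Suppose that neighbors $x,x'$ join the clusters of distinct tokens $a,a'$ of the same color, which they adopted in rounds $t\ge t'$, respectively. Then $x$ hears $a'$ in round $t'+1$, and cannot adopt a token of that level in a later round. So $t\le t'+1$. If $t=t'+1$, then $x$ violates the first part of (c). If $t=t'$, then each of $x,x'$ hears the token of the other in round $t+1$, and the one whose token has the larger rank violates the second part of (c).
\end{proof}

We now fix a vertex $y$, and bound the probability that it remains unclustered. Call $(v,t)$ active if $v$ is active in round $t$. A {\em walk} is a sequence of active sites $(z_s,s),(z_{s+1},s+1),\ldots,(z_t,t)$ in which consecutive vertices are equal or adjacent. If $(y,t)$ is active, its {\em cone} $K_t$ is the set of sites from which a walk leads to $(y,t)$. Put $K_0=\emptyset$. Tokens travel along walks, so any token heard or held at a site of $K_t$ was generated in $K_t$.

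\begin{observation}\label{ob:cone}
There are integers $\ell_t(v)\ge0$ such that $K_t=\{(v,s):1\le s\le\ell_t(v)\}$. They satisfy $\ell_t(y)=t$ and $\ell_{t-1}(v)\le\ell_t(v)\le\ell_{t-1}(v)+1$.
\end{observation}
\begin{proof}
An active vertex was active in all earlier rounds. So a walk from $(v,s)$ to $(y,t)$ with $s\ge2$ can be preceded by $(v,s-1)$. It can also be shifted one round back, which shows that $(v,s-1)\in K_{t-1}$. Finally, a walk to $(y,t-1)$ can be followed by $(y,t)$.
\end{proof}

Let $M_t=\sum_{v\in V(H)}g^{\ell_t(v)}$. Then $M_0\le N$, and as long as $y$ is active,
\begin{equation}\label{eq:mass}
g^t\le M_t\le gM_{t-1},\qquad M_t-M_{t-1}=\sum_{(v,s)\in K_t\setminus K_{t-1}}w_s .
\end{equation}

\begin{claim}\label{cl:predict}
The set $K_t$ and the tokens generated in it determine whether $y$ is active in round $t+1$, and if so, they determine $K_{t+1}$.
\end{claim}
\begin{proof}
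What happens at $(x,s)\in K_t$ depends only on the tokens generated there, and on the states at the active sites $(z,s-1)$ with $z$ equal or adjacent to $x$. Such a site is active exactly when it lies in $K_t$. By induction on $s$, we can therefore reconstruct the execution on $K_t$. Now shift a sequence of sites ending at $(y,t+1)$ one round back, discarding a site that falls in round 0. The sequence is a walk if and only if the shifted sequence is a walk on which no vertex joins. All walks to $(y,t)$ lie in $K_t$, so this can be decided.
\end{proof}

The next claim gives a sufficient condition for $y$ to be clustered. It does not involve the lower levels, whose only effect is on the shape of the cones.

\begin{claim}\label{cl:join}
Let $y$ be active in round $t+1\le T$, and let $a$ be a token of level $j$ generated in $K_t$. Suppose that:
\begin{enumerate}
\item[(i)] no token of level $j$ is generated in $K_{t-1}$, no token of higher level is generated in $K_{t+1}$, and $a$ has the smallest rank among the tokens of level $j$ generated in $K_t$;
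\item[(ii)] no other token with the color of $a$ is generated in $K_t$, and no token with this color and a smaller rank is generated in $K_{t+1}$;
\item[(iii)] $a$ is generated in a round $s>t-k$.
\end{enumerate}
Then $y$ joins the cluster of $a$ in round $t+1$.
\end{claim}
\begin{proof}
Take a walk $(z_s,s),\ldots,(z_t,t)$ from the site of $a$ to $(y,t)$. For $i\ge2$ we have $(z_i,i-1)\in K_{t-1}$, so by (i), every $z_i$ enters round $i$ with level less than $j$. We show by induction that $z_i$ adopts $a$ in round $i$. The vertex $z_s$ hears $a$ because it generates it. For $i>s$, the vertex $z_{i-1}$ enters round $i$ holding $a$, so it differs from $z_i$ and sends $a$ to it. Everything that $z_i$ hears in round $i$ comes from $K_t$, so by (i) it adopts $a$.

A vertex does not join in a round in which it adopts. Hence the sites $(z_i,i+1)$ are active, form a walk, and lie in $K_{t+1}$. By (i), rule 1 applies at none of them. Conditions (a) and (c) hold at all of them by (iii) and (ii), and (b) follows by induction on $i$. So $z_i$ joins in round $i+1$ for every $i$.
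\end{proof}

We are now in a position to replace the graph by a line.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\Pi_1,\ldots,\Pi_J$ be independent Poisson processes on $(M_0,\infty)$, where $\Pi_j$ has rate $\alpha_j$. Give each point an independent uniform shade and an independent uniform mark $U\in(0,1)$. We generate the tokens from these processes.

For $t=1,\ldots,T$, as long as $y$ is active, divide $(0,1)$ into one interval for each $(v,s)\in K_t\setminus K_{t-1}$, of length proportional to $w_s$, in nondecreasing order of $s$. A point $X\in\Pi_j\cap(M_{t-1},M_t]$ becomes a token of level $j$ with the shade of $X$. It is placed at the site whose interval contains its mark, and its rank is the number $\theta$ for which
\[
X=(1-\theta)M_{t-1}+\theta M_t .
\]
Sites that are never reached receive fresh independent tokens. We have $K_1=\{(y,1)\}$, and by Claim~\ref{cl:predict}, $K_t$ and $M_t$ are determined by the points up to $M_{t-1}$. Conditioned on those points, the processes beyond $M_{t-1}$ are still independent Poisson processes. So by \eqref{eq:mass}, the new sites receive independent Poisson numbers of tokens with the prescribed means, and with independent uniform ranks and shades. The tokens therefore have the same joint distribution as in the construction.

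Let $X_j$ be the first point of $\Pi_j$. The variable $E_j=\alpha_j(X_j-M_0)$ is exponential with mean 1. Call level $j$ {\em bad} if $E_j>1/\rho$, or the mark of $X_j$ is at most $\rho$, or some point of $\Pi_j\cap(X_j,gX_j]$ has the shade of $X_j$. The first two events have probability at most $\rho$ each. The third has probability at most
\[
\E[\alpha_j(g-1)X_j/q]\le\rho(1+\alpha_jM_0)\le2\rho .
\]
Let $m_j$ be the largest integer $m\ge1$ with $E_j\le\rho^{2m}$, or 0 if there is none. Let $Z_j=m_j+1$ if $j$ is bad, and $Z_j=m_j$ otherwise. Then $\Pr[Z_j\ge1]\le5\rho$, and for $z\ge2$ we have $\Pr[Z_j\ge z]\le\rho^{2(z-1)}\le\rho^z$. The $Z_j$ are independent, so a union bound over the nonnegative integer vectors $(z_1,\ldots,z_J)$ of sum $J$ gives
\[
\Pr\Big[\sum_jZ_j\ge J\Big]\le\binom{2J-1}{J}(5\rho)^J\le(20\rho)^J .
\]

It remains to show that $y$ is clustered whenever $\sum_jZ_j<J$. Let each level $j'$ cross out the $m_{j'}$ levels just below it, and also itself if it is bad. Some level $j$ is not crossed out. Since it is not bad, $X_j\le M_0+1/(\rho\alpha_j)\le2/(\rho\alpha_j)$. For $j'>j$ we have $E_{j'}>\rho^{2(j'-j)}$, and thus
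\begin{equation}\label{eq:gap}
X_{j'}>\frac{(\rho^2h)^{j'-j}}{\alpha_j}\ge\frac{g^2}{\rho^2\alpha_j}\ge g^2X_j .
\end{equation}
Assume that $y$ never joins. Since $M_{T-1}\ge g^{T-1}\ge X_j$, there is $t\le T-1$ with $X_j\in(M_{t-1},M_t]$. Let $a$ be the token made from $X_j$, and let $\theta$ be its rank. We check the conditions of Claim~\ref{cl:join}.

Condition (i) follows from the minimality of $X_j$ and from \eqref{eq:gap}, as $M_{t+1}\le g^2M_{t-1}<g^2X_j$. A token violating (ii) would come from a point of $\Pi_j$ that has the shade of $X_j$, is larger than $X_j$, and is at most
\[
(1-\theta)M_t+\theta M_{t+1}\le g\big((1-\theta)M_{t-1}+\theta M_t\big)=gX_j .
\]
There is no such point, since $j$ is not bad. For (iii), recall that $K_t\setminus K_{t-1}$ has at most one site per vertex. Its sites of rounds $s\le t-k$ thus have total weight at most $Ng^{-k}w_t\le\rho w_t$, while its site $(y,t)$ has weight $w_t$. Their intervals therefore lie in $(0,\rho]$, and miss the mark of $X_j$. By Claim~\ref{cl:join}, $y$ joins, a contradiction.
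\end{proof}

\paragraph{Message size.}
Whenever we apply Lemma~\ref{lem:main}, the quantities $J$, $q$, $T$ and $g^T$ will be $(cn)^{O(1)}$. All fields of a token except the rank then fit in $O(\log(cn))$ bits. Ranks are used only in comparisons. The total number of tokens is Poisson with mean at most $2ng^T$, so the probability that two ranks agree in their first $b$ bits is at most $(2ng^T)^22^{-b}$. We make $O(\log(cn))$ calls to the procedure at most. Hence, truncating all ranks to $b=O(\log(cn))$ bits changes the execution with probability at most $1/c$ in total.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} to $G$ with $N=n$, $J=k$, $\rho=(cn)^{-1/k}/20$ and $g=n^{1/k}/\rho$. As $g\ge1/\rho$, there are at most $7k$ rounds, and $g^{7k}=(cn)^{O(1)}$. There are at most $kg/\rho\le400k(cn)^{3/k}$ colors. Each vertex is unclustered with probability at most $1/(cn)$. A union bound over the vertices and the truncation error completes the proof.
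\end{proof}

\subsection{Improved Number of Colors}\label{sec:colors}

The following theorem brings the exponent down to $1/k$. For $\epsilon=0$, it has the diameter and, up to a constant factor, the number of colors of \cite[Theorem 2]{EN16}.

\begin{theorem}\label{thm:colors}
Let $G$ be a graph on $n$ vertices, and let $1\le k\le\ln n$, $c>2$ and $0\le\epsilon\le1$. With probability at least $1-2/c$, a strong $(2k-2,O(k(cn)^{(1+\epsilon)/k}))$ network decomposition of $G$ can be computed in
\[
O\left(k\log\frac{2}{\max\{\epsilon,\ k/\ln(cn)\}}\right)
\]
rounds, using messages of $O(\log(cn))$ bits. The implicit constants are absolute.
\end{theorem}
\begin{proof}
As in \cite{EN16}, we work in stages and adjust the parameters as the graph shrinks. Here we spend the resulting slack on decreasing $\rho$. Let $\sigma=\max\{1,\epsilon\ln(cn)/(2k)\}$, and for $i\ge0$ define
\[
s_i=2^i\sigma,\qquad N_i=cn\cdot e^{-4k(s_i-\sigma)},\qquad\rho_i=e^{-s_i}/20,\qquad g_i=N_i^{1/k}/\rho_i .
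\]
For each $i$ with $N_i\ge1$, stage $i$ runs the procedure of Lemma~\ref{lem:main} on the graph induced by the unclustered vertices. It uses the parameters $N_i,\rho_i,g_i$ and $J=5k$, and a new palette.

A stage takes at most $31k$ rounds, and $g_i^k\le cn\cdot20^ke^{k\sigma}=(cn)^{O(1)}$. The condition $N_i\ge1$ means that $2^i\le1+\ln(cn)/(4k\sigma)$, which gives the stated running time. Since $s_i\ge\sigma+i$, the number of colors is at most
\[
\sum_i\frac{5kg_i}{\rho_i}=2000k(cn)^{1/k}\sum_ie^{4\sigma-2s_i}=O\big(k(cn)^{1/k}e^{2\sigma}\big)=O\big(k(cn)^{(1+\epsilon)/k}\big).
\]

Let $n_i$ be the number of vertices left after the first $i$ stages. Put $Y_i=n_i/N_i$ if $n_{i'}\le N_{i'}$ for all $i'<i$, and $Y_i=0$ otherwise. When $n_i\le N_i$, a vertex survives stage $i$ with probability at most $e^{-5ks_i}\le N_{i+1}/(2N_i)$. So $\E[Y_{i+1}]\le\E[Y_i]/2$, and $Y_0=1/c$. By Markov's inequality, some $Y_i$ exceeds 1 with probability at most $\sum_{i\ge1}2^{-i}/c=1/c$. Otherwise $n_i\le N_i$ throughout, and no vertex is left once $N_i<1$. Truncating the ranks adds $1/c$ to the failure probability.
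\end{proof}

\subsection{High Radius Regime}

When $g$ is close to 1, a single shade suffices, and there is one color per level. Given $\lambda\le\ln n$, apply Lemma~\ref{lem:main} with
\[
N=n,\qquad J=\lambda,\qquad\rho=(cn)^{-1/\lambda}/20,\qquad g=1+\rho,\qquad k=\lceil\log_g(n/\rho)\rceil .
\]
There are $\lambda$ colors, and each vertex is unclustered with probability at most $1/(cn)$. We have $\ln g\ge\rho/2$ and $\lambda\ln(1/\rho)=O(\ln(cn))$. So both $k$ and $T$ are $O(\ln(cn)/\rho)$, and $g^T=(cn)^{O(1)}$. This proves the following theorem, which saves a factor of $\lambda$ in time over \cite[Theorem 3]{EN16}, at the price of a constant factor in the diameter.

\begin{theorem}\label{thm:high}
Let $G$ be a graph on $n$ vertices, and let $1\le\lambda\le\ln n$ and $c>2$. With probability at least $1-2/c$, a strong $(O((cn)^{1/\lambda}\ln(cn)),\lambda)$ network decomposition of $G$ can be computed in $O((cn)^{1/\lambda}\ln(cn))$ rounds, using messages of $O(\log(cn))$ bits.
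\end{theorem}

\section{Distributed Algorithm with Long Messages}

In Section~\ref{sec:main} a vertex forwards only one token per round, which is why the levels are staggered. In the LOCAL model all colors can proceed at the same rate, and the running time becomes independent of $n$.

\begin{theorem}\label{thm:local}
Let $G$ be a graph on $n\ge3$ vertices, and let $k\ge1$ and $c>1$. In the LOCAL model, one can compute
\begin{enumerate}
\item a strong $(2k-2,O(n^{1/k}\ln(cn)))$ decomposition in $k$ rounds, with probability at least $1-1/c$;
\item a strong $(2k-2,O(kn^{1/k}))$ decomposition in $O(k\log^*k)$ rounds, with probability at least $0.9$.
\end{enumerate}
\end{theorem}

Let $B_H(y,k)$ be the ball of radius $k$ around $y$ in $H$. The first part is the case $N=n$, $\tau=\ln(cn)$ of the next lemma.

\begin{lemma}\label{lem:local}
Let $N,\tau\ge1$, and suppose that $|B_H(y,k)|\le N$ for all $y$. In $k$ LOCAL rounds one can construct disjoint clusters of strong diameter at most $2k-2$, properly colored by $O(\tau N^{1/k})$ colors, so that each vertex of $H$ remains unclustered with probability at most $e^{-\tau}$.
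\end{lemma}

\paragraph{Construction.}
If $N<2$ there are no edges, so assume that $N\ge2$. Let
\[
g=N^{1/k},\qquad\chi=\lceil2e^3\tau g\rceil,\qquad m=\lceil\log_2g\rceil,\qquad b=g^{1/m}\le2,\qquad Q=m\chi .
\]
We divide each round into $Q$ {\em ticks}. A site is now a pair $(v,t)$ of a vertex and an integer tick, and its color is $t\bmod\chi$. For $1\le t\le kQ$, the site has weight $w=(b^i-b^{i-1})/(gN)$, where $i=\lceil t/\chi\rceil$, and it is a {\em seed} independently with probability $1-e^{-w}$. Other sites have no weight and are not seeds. Note that the first $i\le km$ weighted sites of a given vertex and color have total weight $(b^i-1)/(gN)$.

The site $(v,t)$ is active if $v$ did not join a cluster before tick $t$. A walk is a sequence of active sites in which each step is a {\em wait}, from $(v,t)$ to $(v,t+1)$, or a {\em move}, from $(v,t)$ to $(u,t+Q)$ with $u$ adjacent to $v$. A walk shifted back in time is still a walk. For an active site $(x,t)$, let $K(x,t)$ be the set of sites with a walk to $(x,t)$, and let
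\[
K^+(x,t)=\{(v,s):(v,s-Q)\in K(x,t)\}\supseteq K(x,t).
\]
One may think of each seed as sending a warning one round ahead of its cluster. The seeds in $K^+(x,t)$ are those whose warnings have reached $x$. At tick $t=1,\ldots,kQ$, an active vertex $x$ joins the cluster of a seed $a$, and takes its color, if
\begin{enumerate}
\item[(a)] $a=(x,t)$, or a neighbor of $x$ joined the cluster of $a$ at tick $t-Q$; and
\item[(b)] $a$ is the only seed of its color in $K^+(x,t)$.
\end{enumerate}
By (a), the seed has the color of $(x,t)$, so at most one seed qualifies.

For $t\le0$, the only seeds in $K^+(x,t)$ are those of $x$. The set $K(x,t)$ consists of $(x,t)$, the set $K(x,t-1)$, and the sets $K(u,t-Q)$ of the neighbors $u$ that are active at tick $t-Q$. By induction, after $i$ rounds $x$ can compute its decisions and the seeds in $K^+(x,t)$ for all $t\le iQ$. So $k$ rounds suffice.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
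If $x$ joins the cluster of $a$ at tick $t$, then (a) gives a walk from $a$ to $(x,t)$ that stays in the cluster and consists of at most $k-1$ moves. This bounds the diameter. Suppose that a neighbor $x'$ joined the cluster of a seed $a'$ of the same color at a tick $t'\le t$. Shift the walk from $a'$ to $(x',t')$ back by $Q$ ticks, move to $(x,t')$, and wait until $(x,t)$. This shows that $a'\in K^+(x,t)$, so $a'=a$ by (b). Thus the coloring is proper.

Fix a vertex $y$, and write $K_t=K(y,t)$ and $K_t^+=K^+(y,t)$. We inspect the weighted sites in the following order. Initially all colors are {\em hidden}. For $t=1,\ldots,kQ$, as long as $y$ is active, inspect one by one the sites of $K_t\setminus K_{t-1}$ whose color is hidden. When a seed is found, its color ceases to be hidden. We then immediately inspect the remaining sites of this color in $K_t^+$, and after them all other sites of this color.

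We claim that the inspections made before tick $t$ determine whether $y$ is active at $t$, and determine $K_t$. The set $K_0$ is known in advance. Inductively, we know $K_{t-1}$, we know that it has no seed of a hidden color, and we know all seeds of the other colors. Consider the sites $(x,s)\in K_{t-1}$ in order of their ticks. All walks to $(x,s)$ lie in $K_{t-1}$, so $K(x,s)$ and $K^+(x,s)$ are known. If the color of $(x,s)$ is hidden, then $x$ does not join at $s$, as this requires a seed of that color in $K(x,s)$. Otherwise we can evaluate (a) and (b). So all joins in $K_{t-1}$ are known. A sequence ending at $(y,t)$ is a walk if and only if its shift by one tick back is a walk with no joins, and the claim follows.

We may therefore generate the seeds from independent rate 1 Poisson processes on $(0,\infty)$, one per color. An inspected site of weight $w$ takes the next interval of length $w$ in the process of its color, and is a seed if this interval contains a point. Sites that are never inspected are sampled separately. Call a color {\em good} if its process has exactly one point in $(0,3]$, and this point is less than $1/(2g)$. Colors are good independently with probability $e^{-3}/(2g)$, so a good color exists with probability at least $1-e^{-\tau}$.

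Suppose that a color is good and that $y$ never joins. The sites of $y$ in this color have total weight $(N-1)/(gN)\ge1/(2g)$. So a first seed $a$ of this color is found, in some $K_t\setminus K_{t-1}$. Let $i_v$ be the number of weighted sites of $v$ of this color in $K_{t-1}$. These are the first $i_v$ such sites of $v$, and none of them is a seed, so
\[
\sum_v\frac{b^{i_v}-1}{gN}\le\frac1{2g}.
\]
If $(v,s)\in K_t^+$, then $(v,s-Q-\chi)\in K_{t-1}$. So $K_t^+$ has at most $i_v+m+1$ weighted sites of $v$ in this color. It has none unless $v\in B_H(y,k)$, because a walk from tick $s-Q\ge1-Q$ to tick $t\le kQ$ makes at most $k$ moves. The weight of this color in $K_t^+$ is therefore at most
\[
b^{m+1}\sum_{v\in B_H(y,k)}\frac{b^{i_v}}{gN}\le2g\left(\frac1{2g}+\frac1g\right)=3 .
\]
These sites occupy an initial segment of the process, so $a$ is the only seed of its color in $K_t^+$.

Take a walk from $a$ to $(y,t)$. It contains no wait, since deleting a wait and shifting the rest back would give $a\in K_{t-1}$. Every site $(z,s)$ on it satisfies $a\in K^+(z,s)\subseteq K_t^+$. Hence its vertices join the cluster of $a$ one after another. In particular $y$ joins, a contradiction.
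\end{proof}

The next lemma replaces the factor $\log n$ by a function of $k$. Vertices with small balls are cheap to cluster, while vertices with large balls are all close to a few leaders, who can treat them centrally.

\begin{lemma}\label{lem:finish}
If $H$ has at most $N$ vertices, then with probability at least $0.98$, a strong $(2k-2,O(k^2N^{1/k}))$ decomposition of $H$ can be computed in $O(k)$ LOCAL rounds.
\end{lemma}
\begin{proof}
For each $i\ge0$ with $Ne^{-ik}\ge1$, let $V_i$ be the set of vertices with $Ne^{-(i+1)k}<|B_H(y,k)|\le Ne^{-ik}$. We treat these sets in parallel, with disjoint palettes. Fix $i$, and let $S=\lceil100e^{(i+1)k}\rceil$.

Apply Lemma~\ref{lem:local} to $H(V_i)$, with the bound $Ne^{-ik}$ and $\tau=7k\ln S$. This uses $O(k^2(i+1)e^{-i}N^{1/k})$ colors. By Markov's inequality, at most $NS^{-6k}$ vertices of $V_i$ survive, except with probability $1/S$.

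Next, every vertex of $H$ becomes a leader independently with probability $\min\{1,S^2/N\}$, and every leader draws a uniform label from $\{1,\ldots,S^5\}$. Two leaders share a label with probability at most $1/S$ in total. Fix a maximal family of disjoint balls $B_H(y,k)$ with $y\in V_i$. It has at most $S$ members, each of size at least $N/S$. So all of them contain a leader, except with probability $Se^{-S}\le1/S$. By maximality, every vertex of $V_i$ then has a leader within distance $3k$.

Every survivor reports to one such leader. A leader collects the graph induced by the vertices that report to it, decomposes this graph using a palette reserved for its label, and sends back the result. Every graph on $n'$ vertices has a strong $(2k-2,O(k{n'}^{1/k}))$ decomposition. This is trivial for $n'\le2$, and otherwise follows from Theorem~\ref{thm:colors} with parameter $\min\{k,\lfloor\ln n'\rfloor\}$. So it suffices to reserve $S^5\cdot O(kN^{1/k}S^{-6})=O(kN^{1/k}/S)$ colors for all labels together.

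Summing over $i$ gives $O(k^2N^{1/k})$ colors, and failure probability at most $0.03\sum_{i\ge0}e^{-(i+1)}<0.02$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:local}]
We first shrink the graph, at a rate that grows like a tower, as in the multi-trial coloring technique of \cite{SW10}. Let $s_0=0$, $s_{i+1}=4e^{s_i/2}$ and $N_i=ne^{-ks_i}$. While $s_i<\ln k$ and $N_i\ge1$, apply Lemma~\ref{lem:local} to the graph induced by the unclustered vertices, with the bound $N_i$, with $\tau=2ks_{i+1}$, and with a new palette. There are $O(\log^*k)$ stages. Stage $i$ uses $O(kn^{1/k}e^{-s_i/2})$ colors, and these bounds sum to $O(kn^{1/k})$.

If at most $N_i$ vertices enter stage $i$, then by Markov's inequality, more than $N_{i+1}$ survive with probability at most $e^{-ks_{i+1}}$. These probabilities sum to less than $0.02$. If no stage fails, at most $n/k^k$ vertices are left at the end, and Lemma~\ref{lem:finish} clusters them with $O(kn^{1/k})$ further colors.
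\end{proof}

\section{A Lower Bound on the Number of Rounds}

The lower bound holds even if the vertices output only their colors. In particular, it does not rely on a vertex having to hear from the center of its cluster.

\begin{theorem}\label{thm:lower}
Let $\chi\ge2$. Suppose that a randomized $T$-round LOCAL algorithm computes a weak $(n^{1/3},\chi)$ network decomposition of every $n$-vertex graph with probability at least $1/2$. Then $T\ge\Omega(\log n/\log\chi)-O(1)$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $D=\lfloor n^{1/3}\rfloor$, $\ell=2D+2$ and $m=\lfloor n/\ell\rfloor$. There is a bipartite graph $F$ on two copies of $\{1,\ldots,m\}$, of maximum degree at most $32\chi^2$, in which any two sets of size at least $m/(4\chi)$ on opposite sides are joined by an edge. Indeed, a random perfect matching has no edge between two given such sets with probability at most $e^{-m/(16\chi^2)}$. So the union of $32\chi^2$ independent matchings fails with probability at most $4^me^{-2m}<1$.

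Let $G$ have layers $\{i\}\times\{1,\ldots,m\}$ for $i\in\mathbb Z_\ell$, and connect $(i,u)$ to $(i+1,v)$ whenever $(u,v)\in F$. Add isolated vertices to reach $n$ vertices. Assign the identifiers by a uniformly random permutation, and number the ports invariantly under rotation of the layers. By symmetry, the expected fraction of a layer that outputs a given color is the same for all layers. Choose a color, say red, for which it is at least $1/\chi$, and let $f_i$ be the red fraction of layer $i$.

Every ball of radius $2T+2$ has at most $\beta=(65\chi^2)^{2T+2}$ vertices. The output of a vertex depends only on the identifiers and random bits within distance $T+1$. For two vertices at distance more than $2T+2$, these neighborhoods are disjoint. The identifiers on them are distributed as two independent samples conditioned on having no identifier in common, and independent samples have one in common with probability at most $\beta^2/n$. So the indicators of the two vertices being red have covariance at most $\beta^2/n$. It follows that $\mathrm{Var}[f_i]\le\beta/m+\beta^2/n\le2\beta^2/m$, and Chebyshev's inequality gives
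\begin{equation}\label{eq:cheb}
\Pr\big[f_i<1/(2\chi)\text{ for some }i\big]\le8\chi^2\beta^2\ell/m=O(\chi^2\beta^2n^{-1/3}).
\end{equation}

Suppose that $f_i\ge1/(2\chi)$ for all $i$. Let $R_0$ be the set of red vertices of layer 0, and let $R_{i+1}$ be the set of red vertices of layer $i+1$ that have a neighbor in $R_i$. If $|R_i|\ge m/(4\chi)$, then fewer than $m/(4\chi)$ vertices of layer $i+1$ have no neighbor in $R_i$, so $|R_{i+1}|\ge m/(4\chi)$. Thus a red path leads from layer 0 to layer $D+1$. In a proper coloring this path lies in one cluster, but its endpoints are at distance at least $D+1>n^{1/3}$. So the algorithm fails. The probability in \eqref{eq:cheb} must therefore be at least $1/2$, which gives $(65\chi^2)^{4T+5}=\Omega(n^{1/3})$.
\end{proof}

\begin{corollary}
For every $\delta>0$ there is a constant $A$ such that the following holds for large $n$. Let $(\ln n)^{1+\delta}\le\chi\le n$ and $A\ln n/\ln\chi\le D\le n^{1/3}$. Then, up to an additive constant, the randomized round complexity of $(D,\chi)$ network decomposition is $\Theta(\log n/\log\chi)$. This holds for both strong and weak diameter, and in both LOCAL and CONGEST.
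\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, use Theorem~\ref{thm:main} with $c=n$ and $k=\lceil6(1+1/\delta)\ln n/\ln\chi\rceil$. For large $n$ we have $400k\le\ln n\le\chi^{1/(1+\delta)}$ and $n^{6/k}\le\chi^{\delta/(1+\delta)}$, so at most $\chi$ colors are used.
\end{proof}

\end{document}
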